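\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\setminus}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\area}{\operatorname{area}}
\title{A Freiheitssatz for arbitrary relators over\\ partially commutative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the basic theorems on one-relator groups to quotients $G=\GG/N(r)$ of partially commutative (right-angled Artin) groups, under hypotheses which concern only the set of generators occurring in $r$. The relator need not be a proper power or satisfy a small cancellation condition. If $r$ involves every member of an independent set $T$, and no vertex or edge of the commutation graph dominates $T$, then the subgroup generated by the vertices outside $T$ embeds in $G$. When that subgroup is non-Abelian and directly indecomposable, the condition on $T$ is also necessary for this to hold for all such $r$. If $r$ involves two generators at distance at least four, then $G$ has solvable word problem, Lyndon's Identity Theorem holds, and $G$ is torsion-free unless $r$ is a proper power. We also give two criteria for the embedding of a subgroup which omits only one generator.
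\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\G$ be a finite simple graph with vertex set $A$. The \emph{partially commutative group}, or right-angled Artin group, with commutation graph $\G$ is
\[\GG=\la A\mid [u,u']=1\text{ whenever $u$ and $u'$ are adjacent}\ra ;\]
see \cite{Ch} for a survey. We study the groups $G=\GG/N(r)$, where $N(r)$ is the normal closure of a single element. When $\G$ has no edges these are the one-relator groups. Their theory rests on Magnus's Freiheitssatz and his solution of the word problem \cite{M1,M2}, Lyndon's Identity Theorem \cite{Ly}, and the description of torsion by Karrass, Magnus and Solitar \cite{KMS}. Green \cite{Gr} asked whether some form of the Freiheitssatz holds for partially commutative groups (see the account in \cite{AK}).

If $\G$ is disconnected then $\GG$ is a free product, and the theory of one-relator products applies to its factors \cite{BP,Br,H1,H2}; this theory has recently been extended to left-orderable factors \cite{CL,GMW}. Less is known when $\G$ is connected. Antol\'in and Kar \cite{AK} proved a Freiheitssatz, and solved the word problem, for graphs with no induced square or four-vertex path. A connected graph of this kind has diameter at most two. Duncan and Juh\'asz \cite{DJ} showed that $\la A\bs\{t\}\ra$ embeds in $G$ when $r=s^n$ with $n\ge 3$, the link of $t$ is a clique, and $s$ satisfies certain malnormality and aperiodicity conditions; they solved the word problem in these groups for $n\ge4$. They also treated relators whose support is a clique or an independent set, and is joined to the rest of $\G$ in a uniform way.

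In Magnus's theorem all that matters is which generators occur in the relator. Our main theorems have the same form. To state them we need some notation. Write $l(g)$ for the word length of $g\in\GG$, and $\supp(g)$ for the set of generators occurring in a word of minimal length for $g$. An element is \emph{cyclically minimal} if it has least length in its conjugacy class. Write $\lk(u)$ for the set of neighbours of a vertex $u$, and $d$ for distance in $\G$, which is infinite between components. A set of vertices is \emph{independent} if no two of its members are adjacent.

\begin{defn}
A set $T\subseteq A$ is \emph{dominated} if $T\subseteq\lk(u)\cup\lk(u')$ for some vertices $u,u'$ which are equal or adjacent. Otherwise it is \emph{undominated}.
\end{defn}

Thus $\{t\}$ is undominated if and only if $t$ is isolated, and a non-adjacent pair $\{a,t\}$ is undominated if and only if $d(a,t)\ge4$.

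\begin{theorem}\label{thm:frei}
Let $T\subseteq A$ be a non-empty independent set and let $B=A\bs T$.
\begin{enumerate}[(a)]
\item If $T$ is undominated then $\la B\ra$ embeds in $\GG/N(r)$, for every cyclically minimal $r$ with $T\subseteq\supp(r)$.
\item If $T$ is dominated, $|B|\ge2$, and the full subgraph on $B$ has connected complement, then $\la B\ra$ fails to embed for some such $r$.
\end{enumerate}
\end{theorem}

When two of the generators in $r$ are far apart, the other classical theorems extend as well. Let $X$ be the Salvetti complex of $\GG$. Let $M_n$ be a $K(\ZZ/n,1)$ whose $2$-skeleton is a circle with one $2$-cell attached by a map of degree $n$; for $n=1$ take a disc.

\begin{theorem}\label{thm:main}
Let $s\in\GG$ be cyclically minimal and not a proper power, and suppose that $\supp(s)$ contains vertices $a,t$ with $d(a,t)\ge4$. Let $n\ge1$, $N=N(s^n)$ and $G=\GG/N$. Then the following hold.
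\begin{enumerate}[(a)]
\item The word problem is solvable in $G$. The subgroup $\la A\bs\{a,t\}\ra$ embeds in $G$, and membership in it is decidable.
\item The complex obtained by attaching $M_n$ to $X$, with its circle running along $s$, is a $K(G,1)$.
\item The image of $s$ has order $n$, and every finite subgroup of $G$ is conjugate into $\la s\ra$. In particular $G$ is torsion-free if $n=1$.
\item $N/[N,N]\cong\ZZ[G/\la s\ra]$ as $G$-modules, and $H^q(G;-)\cong H^q(\GG;-)\oplus H^q(\la s\ra;-)$ for $q\ge3$.
\end{enumerate}
\end{theorem}

Every non-trivial cyclically minimal element is a power of a cyclically minimal element which has the same support and is not a proper power. So if $\G$ has diameter at least four, Theorem \ref{thm:main} applies to \emph{every} cyclically minimal relator which involves all the generators.

\begin{example}\label{ex:main}
\begin{enumerate}[1.]
\item If $\G$ has no edges then Theorem \ref{thm:frei}(a), with $|T|=1$, is Magnus's Freiheitssatz.
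\item Theorem \ref{thm:main} applies to all relators of full support when $\G$ is a cycle of length at least $8$, or a path with at least $5$ vertices. If $\G$ is a hexagon, a set of three alternate vertices is undominated. The other three vertices therefore generate a free subgroup of $G$ whenever $r$ involves the first three.
\item The constant $4$ cannot be lowered in Theorem \ref{thm:main}. Let $\G$ be the path with consecutive vertices $a,b,c,t$ and let $r=at$. Then $G\cong\ZZ^3$, as noted in \cite{DJ}, so the $2$-complex in part (b) is not aspherical. If an isolated vertex $y$ is added to $\G$, then Theorem \ref{thm:frei}(b) gives a relator involving $a$ and $t$ for which $\la b,c,y\ra$ does not embed.
\item Some restriction on $\G$ is unavoidable. Suppose that the complement of $\G$ is a tree, and let $r$ be the product of all the generators. A leaf of the tree commutes with every generator but one, and the relation $r=1$ makes it commute with that one too. Deleting leaves in turn shows that $G$ is Abelian.
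\end{enumerate}
\end{example}

If $t$ has a neighbour $u$, then $\la A\bs\{t\}\ra$ fails to embed whenever $r=ty$, with $y\in\la A\bs\{t\}\ra$ not commuting with $u$. So to omit a single generator we have to look beyond the support of $r$. The next theorem gives two criteria, neither of which requires $r$ to be a proper power.

\begin{theorem}\label{thm:one}
Let $r$ be a word of minimal length representing a cyclically minimal element, and let $a,t\in\supp(r)$. Then $\la A\bs\{t\}\ra$ embeds in $\GG/N(r)$ in each of the following cases.
\begin{enumerate}[(a)]
\item $d(a,t)\ge4$, the exponent sum of $t$ in $r$ is zero, and there are two occurrences of $a^{\pm1}$ in $r$ between which the exponent sum of $t$ is not zero.
\item $d(a,t)\ge3$, and deleting from $r$ all letters other than $a^{\pm1}$ and $t^{\pm1}$ leaves an element $w^m$ of the free group $F(a,t)$, where $m\ge1$, $w\neq1$ is not a proper power, and $a^pt^q\ne1$ in $\la a,t\mid w\ra$ for all $(p,q)\ne(0,0)$.
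\end{enumerate}
\end{theorem}

The last condition in (b) cannot be dropped. If $a^pt^q=1$ in $\la a,t\mid w\ra$ with $p\ne0$, then $a^p$ commutes in $\GG/N(w)$ with every neighbour of $t$.

These results do not settle Green's question completely. We have no exact criterion for $\la A\bs\{t\}\ra$ to embed. Theorems \ref{thm:main} and \ref{thm:one} give no information on graphs of diameter two, and our theorems complement those of \cite{AK,DJ} rather than containing them.

The proofs use a Magnus induction. The closest earlier argument is that of Howie and Saeed \cite[Theorem 5.1]{HS}, who prove a Freiheitssatz for limit groups in which two edges of a $1$-acylindrical splitting, both with cyclic edge groups, are omitted. We follow their scheme of shrinking the vertex groups and passing to an infinite cyclic cover, and like them we resort to a non-singular equation when no cover is available. Our edge groups are arbitrary partially commutative groups and our splittings need not be $1$-acylindrical. The main new point is the treatment of the case in which the induction stops. There the quotient graph is a circle, and the absence of a dominating vertex or edge yields a homomorphism to $\GG*\ZZ$ (Lemmas \ref{lem:label} and \ref{lem:psi}). When $|T|=2$ this homomorphism is injective, which leads to Theorem \ref{thm:main}.

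Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:hnn} sets up the induction. Theorems \ref{thm:frei} and \ref{thm:main} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:one} in Section \ref{sec:one}.

\section{Preliminaries}\label{sec:prelim}

We use the following standard facts \cite{Ch,DJ}. A word has minimal length unless it has a subword $u^{\pm1}wu^{\mp1}$ in which the generator $u$ commutes with every letter of $w$. Powers of a minimal word for a cyclically minimal element are minimal. The centraliser of $u\in A$ is $\la\{u\}\cup\lk(u)\ra$. For $B\subseteq A$, the subgroup $\la B\ra$ is the partially commutative group of the full subgraph on $B$, and is a retract of $\GG$. The universal cover $\widetilde X$ of $X$ is a CAT(0) cube complex, whose $1$-skeleton is the Cayley graph of $\GG$. We write $\gamma_c$ for the terms of the lower central series.

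\begin{theorem}[\cite{DK}; see also \cite{Wa}]\label{thm:nil}
Each group $\GG/\gamma_c\GG$ is torsion-free, and $\bigcap_c\gamma_c\GG=1$. In particular $\GG$ is residually finite.
\end{theorem}

\begin{theorem}[\cite{GR}]\label{thm:GR}
Let $H$ be residually finite and $F$ free. Let $(w_i)$ be a family of elements of $H*F$ whose images in $F/[F,F]$ are linearly independent. Then $H$ embeds in the quotient of $H*F$ by the normal closure of the $w_i$.
\end{theorem}

Gerstenhaber and Rothaus prove this for finite $H$ and finitely many equations. The stated form follows, since an element of the kernel is a consequence of finitely many $w_i$, and a non-trivial element of $H$ survives in a finite quotient.

\begin{theorem}[\cite{DM}]\label{thm:DM}
It is decidable whether an equation with constants has a solution in $\GG$.
\end{theorem}

Our complexes may be disconnected, and the terms \emph{aspherical} and \emph{$\pi_1$-injective} refer to each component. Homotopies of paths fix the endpoints. The next lemma is standard. It follows from the fact that the universal cover of a graph of spaces is a tree of spaces \cite{SW}.

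\begin{lemma}\label{lem:gos}
Let $Z$ be a graph of spaces whose edge spaces are $\pi_1$-injective in the adjacent vertex spaces.
\begin{enumerate}[(a)]
\item The vertex spaces are $\pi_1$-injective in $Z$.
\item If the edge spaces are aspherical, then $Z$ is aspherical if and only if all the vertex spaces are.
\item Suppose that a path crosses some edge space and is homotopic to a path in a vertex space. Then at some point it enters a vertex space through an edge space and next leaves through the same edge space, and the part in between is homotopic, in that vertex space, into that edge space.
\end{enumerate}
\end{lemma}

For the word problem we must control the size of certain homomorphisms. Let $J\le\GG$, and let $Q$ be finitely generated. Call a homomorphism $\theta:J\to Q$ \emph{tame} if the word length of $\theta(h)$ is bounded by a recursive function of $l(h)$. We do not assume that $J$ is finitely generated.

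\begin{lemma}\label{lem:tame}
Let $H\le J\le\GG$. There is a non-zero tame homomorphism $J\to\ZZ$ vanishing on $H$ in each of the following cases.
\begin{enumerate}[(a)]
\item There is a tame homomorphism $\theta$ from $J$ to a finitely generated nilpotent group $Q$ such that $\theta(H)$ has infinite index in $\theta(J)$.
\item $H\ne J$, and $H$ is conjugate in $\GG$ to $\la B\ra$ for some $B\subseteq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A subgroup of infinite index in a finitely generated nilpotent group has image of infinite index in the abelianisation. So some non-zero homomorphism $\theta(J)\to\ZZ$ vanishes on $\theta(H)$. Membership in $\theta(J)$ is decidable in $Q$, so $\theta(J)$ has recursive distortion and the composite $J\to\ZZ$ is tame.

(b) Let $\rho:\GG\to H$ be a retraction and take $h\in J\bs H$. Then $z=h\rho(h)^{-1}$ is a non-trivial element of $J\cap\ker\rho$. Choose $c$ with $z\notin\gamma_c\GG$, and let $\theta$ be the projection to $\GG/\gamma_c\GG$. If $\theta(z)^m\in\theta(H)$, then applying the retraction induced by $\rho$ gives $\theta(z)^m=1$, so $m=0$ by Theorem \ref{thm:nil}. Now apply (a).
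\end{proof}

\section{Partially commutative groups as multiple HNN-extensions}\label{sec:hnn}

Throughout this section $T$ is an independent set of $k\ge1$ vertices, $s$ is a cyclically minimal element with $T\subseteq\supp(s)$, and $r=s^n$ with $n\ge1$. We fix a minimal word for $s$.

\subsection{Strips and markings}

For $t\in T$ and $g\in\GG$, consider the edges $(gh,ght)$ of $\widetilde X$, with $h\in\la\lk(t)\ra$. The open cubes having one of them as an edge form a \emph{strip of type $t$}, which is an open neighbourhood of a hyperplane. The stabiliser of the strip is $g\la\lk(t)\ra g^{-1}$, and it permutes these edges transitively. As $T$ is independent, distinct strips are disjoint. They are the edges of a tree $\cS$, the Bass--Serre tree of $\GG$ as an HNN-extension of $\la A\bs T\ra$ with stable letters $T$. The path $\cdots sss\cdots$ through $1$ is a geodesic, so it crosses no strip twice. It projects to a line $L$ in $\cS$, which is translated by $s$ and has edges of every type.

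For $J\le\GG$ let $X_J$ be the quotient of $\widetilde X$ by $J$. Its strips are the images of those of $\widetilde X$. For an edge path $\beta$, let $|\beta|$ be its length and $\|\beta\|$ the length of the element of $\GG$ which it spells. Call a subcomplex of $X_J$ \emph{convex} if it is a union of components of the complement of some family of strips. The components of its preimage in $\widetilde X$ are convex in the usual sense. Hence a convex subcomplex is aspherical and $\pi_1$-injective in $X_J$, and each edge path $\beta$ in it is homotopic, within it, to a path of length $\|\beta\|$.

If $s\in J$, let $Z_J$ be obtained by attaching $M_n$ to $X_J$ along the loop $s$ at the base vertex, as in \cite{DV,H2}. Then $\pi_1Z_J=J/N_J$, where $N_J$ is the normal closure of $r$ in $J$.

\begin{defn}
A \emph{marking} $(J,\ee)$ consists of a subgroup $J\le\GG$ containing $s$ and, for each $t\in T$, an edge $e_t$ of $L$ of type $t$ whose stabiliser in $\GG$ lies in $J$. The edges in the orbits $Je_t$, and the corresponding strips, are \emph{marked}. The \emph{complexity} of $(J,\ee)$ is the number of $\la s\ra$-orbits of marked edges on $L$.
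\end{defn}

The complex $X_J$ has $k$ marked strips. Each contains exactly one $1$-cell, which we also call marked. Let $W=W(J,\ee)$ be the complement of these strips in $X_J$. Let $\cT$ be the tree obtained from $\cS$ by collapsing the unmarked edges, and let $\Theta$ be its quotient by $J$. The graph $\Theta$ has $k$ edges, one of each type. Its vertices correspond to the components of $W$, whose fundamental groups are the vertex stabilisers $J_v$ for the action on $\cT$. Every edge of $\cT$ lies on a translate of the image of $L$, so $\cT$ has no vertex of degree one.

A homomorphism $J\to\ZZ$ is tame as soon as its restrictions to the $J_v$ are tame. To see this, fix a base vertex in each component of $W$, and cut a loop of length $m$ in $X_J$ at its marked $1$-cells. There are only $k$ marked $1$-cells, so the pieces can be closed up using paths from a fixed finite list. This expresses the loop as a product of at most $m+1$ based loops in $W$, each of length at most $m$ plus a constant, and at most $m+2$ paths from another fixed finite list.

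\subsection{Terminal markings}

Call $(J,\ee)$ \emph{terminal} if no non-zero tame homomorphism $J\to\ZZ$ vanishes both on $s$ and on the stabilisers of all marked edges.

\begin{lemma}\label{lem:circle}
If $(J,\ee)$ is terminal then $\Theta$ is a circle, and the natural map $\omega:J\to\pi_1\Theta=\ZZ$ satisfies $\omega(s)\ne0$. If in addition $T$ consists of one isolated vertex, then $J$ is infinite cyclic and $J_v=1$ for all $v$.
\end{lemma}

\begin{proof}
Let $V$ be the group of tame homomorphisms $J\to\ZZ$ which vanish on the stabilisers of marked edges. Evaluation at $s$ is injective on $V$, so $V$ has rank at most one. It contains the homomorphisms which factor through $\pi_1\Theta$, and these vanish on every $J_v$.

Suppose that a vertex $v$ of $\cT$ lies over a leaf of $\Theta$, and let $e$ be an edge at $v$. Then $J_e\ne J_v$, because $v$ has degree at least two. By Lemma \ref{lem:tame}(b) there is a non-zero tame homomorphism $J_v\to\ZZ$ vanishing on $J_e$. Extend it by zero on the other vertex groups and on the stable letters, to obtain an element of $V$. The elements coming from different leaves are independent of each other and of those coming from $\pi_1\Theta$. So the first Betti number of $\Theta$ plus its number of leaves is at most one, and $\Theta$ is a circle. As $0\ne\omega\in V$, we have $\omega(s)\ne0$.

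In the last case the edge stabilisers are trivial and $J=J_v*\ZZ$. If $J_v\ne1$, then Lemma \ref{lem:tame}(b) with $H=1$ gives an element of $V$ independent of $\omega$, a contradiction.
\end{proof}

The next lemma turns a subgroup of $\GG$ into a group in which we can solve equations. The idea of defining a homomorphism by labelling hyperplanes is familiar from the work of Haglund and Wise \cite{HW}.

\begin{lemma}\label{lem:label}
Let $J\le\GG$, let $F$ be a group and let $\omega:J\to F$ be a homomorphism. Let $D\subseteq\GG$ satisfy $JD=D$, and let $\delta:D\to F$ satisfy $\delta(hg)=\omega(h)\delta(g)$ for $h\in J$ and $g\in D$. Suppose that
\begin{enumerate}[(i)]
\item for all $g\in\GG$ and all equal or adjacent $u,u'\in A$, the function $\delta$ takes at most one value on $D\cap\big(g\la\lk(u)\ra\cup g\la\lk(u')\ra\big)$;
\item $P\le J$ preserves a non-empty set $D_0\subseteq\delta^{-1}(1)$ which spans a connected subgraph of the Cayley graph.
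\end{enumerate}
Then there is a homomorphism $\psi:J\to\GG*F$ which restricts to the inclusion on $P$, and whose composite with the projection to $F$ is $\omega$.
\end{lemma}

\begin{proof}
Label each edge $(g,gu)$ of the Cayley graph, where $u\in A$, by an element of $\GG*F$. If $D$ meets $g\la\lk(u)\ra$, the label is $fuf^{-1}$, where $f$ is the value of $\delta$ on the intersection. Otherwise the label is $1$. Reversed edges have inverse labels.

Consider a square of $\widetilde X$ with corner $g$ and sides $u,u'$. Opposite sides have the same label, because $u'\in\la\lk(u)\ra$ and $u\in\la\lk(u')\ra$. By (i), either one of the two labels is trivial or they are $fuf^{-1}$ and $fu'f^{-1}$ for the same $f$. In both cases they commute. Hence the product of the labels along a path from $g$ to $g'$ is an element $\Pi(g,g')$ which does not depend on the path. For $h\in J$ we have $\Pi(hg,hg')=\omega(h)\Pi(g,g')\omega(h)^{-1}$. Fix $g_0\in D_0$ and put
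\[\psi(h)=g_0\,\Pi(g_0,hg_0)\,\omega(h)\,g_0^{-1}.\]
The preceding identity shows that $\psi$ is a homomorphism, and it projects to $\omega$. Let $h\in P$. Then $\omega(h)=\delta(hg_0)\delta(g_0)^{-1}=1$. Moreover $g_0$ is joined to $hg_0$ by a path in $D_0$, on which each edge $(g,gu)$ has label $u$. Thus $\Pi(g_0,hg_0)=g_0^{-1}hg_0$ and $\psi(h)=h$.
\end{proof}

\begin{lemma}\label{lem:psi}
Suppose that $T$ is undominated and $(J,\ee)$ is terminal, and let $v$ be a vertex of $\cT$. There is a tame homomorphism $\psi:J\to\GG*\la x\ra$ which restricts to the inclusion on $J_v$, and such that $x$ has exponent sum $\omega(h)$ in $\psi(h)$. If $k=2$ then $\psi$ is injective.
\end{lemma}

\begin{proof}
As $\Theta$ is a circle with $k$ edges, the map $\cT\to\Theta$ lifts to a map $\lambda:\cT\to\mathbb R$ which sends edges to unit intervals, with $\lambda(v)=0$ and $\lambda(hy)=\lambda(y)+k\omega(h)$ for $h\in J$. The edges of a given type map to the intervals $[i,i+1]$ with $i$ in one residue class modulo $k$. Each $g\in\GG$ lies over a vertex of $\cT$, and we write $\lambda(g)$ for the value of $\lambda$ there. Put
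\[D=\{g\in\GG: \lambda(g)\in k\ZZ\},\qquad \delta(g)=x^{\lambda(g)/k},\]
and identify $\ZZ$ with $F=\la x\ra$.

Let $u,u'$ be equal or adjacent. Since $T$ is undominated, some $t\in T$ lies outside $\lk(u)\cup\lk(u')$. Any two elements of $g\la\lk(u)\cup\lk(u')\ra$ are joined by a path with no letter $t$. So the values of $\lambda$ on this coset lie among $k$ consecutive integers, only one of which is a multiple of $k$. This proves condition (i) of Lemma \ref{lem:label}. Condition (ii) holds with $P=J_v$ and $D_0$ the set of elements lying over $v$. We obtain $\psi$. Along a path of length $m$ from $g_0$ we have $|\lambda|\le m$, so the non-trivial labels have the form $x^jux^{-j}$ with $|j|\le m+1$. Hence $\psi$ is tame.

Now let $T=\{a,t\}$. We use an argument with nilpotent quotients, of the kind introduced by Stallings \cite{St}. There are edges of both types at $v$. Let $E_a,E_t\le J_v$ be the stabilisers of two such edges; they are conjugates in $\GG$ of $\la\lk(a)\ra$ and $\la\lk(t)\ra$. Choose $\tau\in J$ with $\omega(\tau)=1$, and let
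\[\iota:\Phi=E_a*E_t*\la\tau\ra\longrightarrow J\]
be the natural map. No non-zero tame $\varphi:J\to\ZZ$ vanishes on $\iota(\Phi)$. Indeed, if $\varphi$ vanishes there then $\omega(s)\varphi-\varphi(s)\omega$ vanishes on $s$, $E_a$ and $E_t$, and so is zero. Evaluating at $\tau$ gives $\varphi(s)=0$, whence $\varphi=0$.

Since $d(a,t)\ge4$, the links of $a$ and $t$ are disjoint and no edge joins them. So there is a retraction
\[\pi:\GG*\la x\ra\longrightarrow\GG'=\la\lk(a)\ra*\la\lk(t)\ra*\la x\ra .\]
The map $\pi\psi\iota$ sends $E_a$ and $E_t$ onto conjugates of the first two factors, and $\tau$ to an element with exponent sum $1$ in $x$. It is therefore onto on abelianisations, and so induces a surjection $\Phi/\gamma_c\Phi\to\GG'/\gamma_c\GG'$ for every $c$. This is an isomorphism, since $\Phi\cong\GG'$ and finitely generated nilpotent groups are Hopfian.

Fix $c$, and let $\theta:J\to\GG/\gamma_c\GG\times\GG'/\gamma_c\GG'$ be induced by the inclusion and by $\pi\psi$. It is tame, so by Lemma \ref{lem:tame}(a) the subgroup $\theta\iota(\Phi)$ has finite index in $\theta(J)$. Let $g\in\ker\psi$. Then $\theta(g^m)=\theta\iota(y)$ for some $m\ge1$ and $y\in\Phi$. The second coordinate shows that $y\in\gamma_c\Phi$. The first then shows that $g^m\in\gamma_c\GG$. As $c$ is arbitrary, Theorem \ref{thm:nil} gives $g=1$.
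\end{proof}

\subsection{Reduction of complexity}\label{sec:redn}

Call $(J,\ee)$ \emph{tight} if $J$ is generated by those $g\in J$ for which $gL\cap L$ contains a marked edge.

\begin{lemma}\label{lem:tight}
For each marking $(J,\ee)$ there are a tight marking $(J_0,\ee)$ of the same complexity, with $J_0\le J$, and subcomplexes $W_0\subseteq Z_0\subseteq Z_{J_0}$, with the following properties.
\begin{enumerate}[(a)]
\item The inclusion $Z_0\subseteq Z_{J_0}$ is a homotopy equivalence, and $W_0$ is a convex subcomplex contained in $W(J_0,\ee)$.
\item $Z_J$ is obtained by attaching $Z_0$ to $W(J,\ee)$ along a map $W_0\to W(J,\ee)$, which restricts to a covering map on each component.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_0$ be generated by those $g\in J$ for which $gL\cap L$ contains a marked edge. It contains $s$ and the stabilisers of the $e_t$. If a marked edge $ge_t$, with $g\in J$, lies on $L$, then $g\in J_0$. So $J$ and $J_0$ mark the same edges of $L$, and $(J_0,\ee)$ is tight and has the same complexity.

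Let $\cT_0$ be the union of the $J_0$-translates of the image of $L$ in $\cT$. It is connected, by the choice of generators, and its edges are exactly those marked for $J_0$. Let $X_0\subseteq X_{J_0}$ be the quotient by $J_0$ of the part of $\widetilde X$ lying over $\cT_0$. That part is contractible, so $X_0\subseteq X_{J_0}$ is a homotopy equivalence. Let $W_0$ be $X_0$ with its $k$ marked strips removed, and let $Z_0=X_0\cup M_n$. This gives (a).

The projection $X_0\to X_J$ maps each component of $W_0$ onto a component of $W(J,\ee)$ by a covering map. It maps the marked strips of $X_0$ homeomorphically to those of $X_J$, since both $J_0$ and $J$ contain the full stabiliser of each $e_t$. This gives (b).
\end{proof}

Next let $\varphi:J\to\ZZ$ be a surjection vanishing on $s$ and on the stabilisers of marked edges, and put $K=\ker\varphi$. Define the \emph{height} of the marked edge $ge_t$ to be $\varphi(g)$. The cover $X_K$ has one strip of each type and each height lying over the marked strips of $X_J$. Heights are invariant under $s$, so the marked edges of type $t$ on $L$ have a least height $\mu_t$ and a greatest height $\nu_t$. Choose edges $e_t^-$ and $e_t^+$ on $L$ attaining these. Then $(K,\ee^-)$ and $(K,\ee^+)$ are markings.

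Let $\widehat Z\to Z_J$ be the infinite cyclic cover determined by $\varphi$. It consists of $X_K$ together with one copy of $M_n$ for each integer, and it contains $Z_K$. Let $\widehat W$ be the preimage of $W(J,\ee)$. Let $Y_0\subseteq Z_K$ be the union of $\widehat W$, the copy of $M_n$ in $Z_K$, and the strips of type $t$ with heights in $[\mu_t,\nu_t]$, for all $t\in T$. This is a subcomplex, because the loop $s$ meets no other strips outside $\widehat W$. Let $Y_j$ be the image of $Y_0$ under the deck transformation which raises heights by $j$.

\begin{lemma}\label{lem:cover}
\begin{enumerate}[(a)]
\item If $(J,\ee)$ is tight then $(K,\ee^+)$ and $(K,\ee^-)$ have smaller complexity than $(J,\ee)$.
\item The intersections $Y_{-1}\cap Y_0$ and $Y_0\cap Y_1$ are convex subcomplexes of $X_K$ containing $\widehat W$. They lie in $W(K,\ee^+)$ and $W(K,\ee^-)$ respectively.
\item $\widehat Z$ is homotopy equivalent to the graph of spaces, over a line, with vertex spaces $Y_j$ and edge spaces $Y_j\cap Y_{j+1}$.
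\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is $g\in J$ with $\varphi(g)\ne0$ such that $gL\cap L$ contains a marked edge $e$. Then $e$ and $g^{-1}e$ lie on $L$ and have different heights, so $\mu_t<\nu_t$ for some $t$. The edges of type $t$ on $L$ marked for $(K,\ee^+)$ are just those of height $\nu_t$, and similarly for $\ee^-$. So each new marking marks a proper subset of the edges previously marked on $L$.

(b) The first intersection is the union of $\widehat W$ and the strips of type $t$ with heights in $[\mu_t,\nu_t-1]$, for $t\in T$. For the second the heights lie in $[\mu_t+1,\nu_t]$.

(c) Each cell of $\widehat Z$ lies in $Y_j$ for a non-empty interval of values of $j$. Hence $Y_p\cup\dots\cup Y_q$ meets $Y_{q+1}$ exactly in $Y_q\cap Y_{q+1}$. The claim follows for finite unions by induction, and then for $\widehat Z$ by passing to the limit.
\end{proof}

By Lemmas \ref{lem:tight} and \ref{lem:cover}(a), and induction on complexity, a property holds for all markings once the following three steps are established.
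\begin{description}
\item[Step 1.] It holds for terminal markings.
\item[Step 2.] If it holds for $(J_0,\ee)$ then it holds for $(J,\ee)$.
\item[Step 3.] If $\varphi$ is tame and it holds for $(K,\ee^+)$ and $(K,\ee^-)$, then it holds for $(J,\ee)$.
\end{description}

\section{Proofs of main theorems}\label{sec:proofs}

We keep the notation of Section \ref{sec:hnn}.

\subsection{The Freiheitssatz}

\begin{prop}\label{prop:frei}
If $T$ is undominated then $W(J,\ee)$ is $\pi_1$-injective in $Z_J$, for every marking $(J,\ee)$.
\end{prop}

\begin{proof}
\emph{Step 1.} We must show that $J_v\cap N_J=1$ for each $v$. Take $\psi$ as in Lemma \ref{lem:psi}. The exponent sum of $x$ in $\psi(r)$ is $n\omega(s)\ne0$. By Theorem \ref{thm:GR}, the normal closure of $\psi(r)$ in $\GG*\la x\ra$ meets $\GG$ trivially. As $\psi$ is the inclusion on $J_v$, the claim follows.

\emph{Step 2.} The complex $W_0$ is $\pi_1$-injective in $W(J_0,\ee)$, hence in $Z_{J_0}$, hence in $Z_0$. It is also $\pi_1$-injective in $W=W(J,\ee)$. By Lemma \ref{lem:tight}(b), $Z_J$ is homotopy equivalent to a graph of spaces whose vertex spaces are the components of $Z_0$ and $W$, and whose edge spaces are the components of $W_0$. Apply Lemma \ref{lem:gos}(a).

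\emph{Step 3.} By Lemma \ref{lem:cover}(b) and the hypothesis, $Y_{-1}\cap Y_0$ and $Y_0\cap Y_1$ are $\pi_1$-injective in $Z_K$, and therefore in $Y_0$. Translating, we see that Lemma \ref{lem:gos} applies to the graph of spaces in Lemma \ref{lem:cover}(c). So each $Y_j$, and each $Y_j\cap Y_{j+1}$, is $\pi_1$-injective in $\widehat Z$. The same then holds for $\widehat W$. A loop in $W$ which is null-homotopic in $Z_J$ lifts to a loop in $\widehat W$ which is null-homotopic in $\widehat Z$. It is therefore null-homotopic in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frei}]
(a) Apply Proposition \ref{prop:frei} with $s=r$, $n=1$ and $J=\GG$. Every edge of $\cS$ is marked, so $W$ is the Salvetti complex of $\la B\ra$.

(b) Let $T\subseteq\lk(u)\cup\lk(u')$, with $u,u'$ equal or adjacent. We may assume that $u,u'\in B$, since a vertex of $T$ has no neighbour in $T$ and can be replaced by the other member of the pair. We first find $y\in\la B\ra$ with $[y^{-1}uy,u']\ne1$. If $u=u'$, let $y$ be any other vertex of $B$ not adjacent to $u$. Otherwise let $u=b_0,b_1,\dots,b_m=u'$ be a shortest path in the complement of the full subgraph on $B$, so $m\ge2$, and put $y=b_1\cdots b_{m-1}$. The word $y^{-1}uy$ is minimal and involves $b_{m-1}$, so it does not commute with $u'$.

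Let $g$ be the product of the letters of $T\cap\lk(u)$, and $g'$ the product of the remaining letters of $T$. No generator occurs twice in $r=gg'y^{-1}$, so $r$ is cyclically minimal, and $T\subseteq\supp(r)$. In $\GG/N(r)$ we have $y^{-1}uy=g'^{-1}ug'$. This commutes with $u'$, because both $u$ and $g'$ do.
\end{proof}

\subsection{Asphericity and the word problem}

For $h\in N_J$ let $\area(h)$ be the least $m$ such that $h$ is a product of $m$ conjugates of $r^{\pm1}$ by elements of $J$. This is a conjugacy invariant, so it is defined for edge loops in $X_J$ which are null-homotopic in $Z_J$. It does not increase when $J$ is enlarged. Call $(J,\ee)$ \emph{effective} if there is a recursive function $f$ with the following property.
\begin{enumerate}[(E)]
\item If an edge path $\alpha$ is homotopic in $Z_J$ to a path $\beta$ in $W(J,\ee)$, then $\|\beta\|$ and $\area(\alpha\beta^{-1})$ are at most $f(|\alpha|)$.
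\end{enumerate}
When $T$ is undominated, this is equivalent to the existence, for each vertex $v$ of $\cT$, of a recursive function $f$ with the following property.
\begin{enumerate}
\item[(E$'$)] If $h\in J$, $p\in J_v$ and $hp^{-1}\in N_J$, then $l(p)$ and $\area(hp^{-1})$ are at most $f(l(h))$.
\end{enumerate}
Indeed, (E$'$) is the case of (E) for loops at a fixed vertex of $W$. Conversely, assume (E$'$). If $\alpha$ lies in $W$ then it is homotopic to $\beta$ in $W$, by Proposition \ref{prop:frei}, and there is nothing to prove. Otherwise we may transfer the initial and final parts of $\alpha$ to $\beta$, so that $\alpha$ begins and ends with marked $1$-cells. Its endpoints then lie in a fixed finite set. Joining them to base vertices by fixed paths in $W$ reduces (E) to (E$'$).

\begin{prop}\label{prop:main}
Suppose that $T$ is undominated and $k\le2$. Let $(J,\ee)$ be a marking such that $s$ is not a proper power in $J$. Then $Z_J$ is aspherical and $(J,\ee)$ is effective.
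\end{prop}

\begin{proof}
The hypothesis on $s$ passes to $J_0$ and to $K$, so the three steps suffice. We prove the proposition first for $k=1$, for all partially commutative groups, and then for $k=2$. Only Step 1 differs between the two cases.

\emph{Step 1, $k=1$.} By Lemma \ref{lem:circle}, $J=\la s\ra$ and $J_v=1$. So $Z_J$ is homotopy equivalent to $M_n$. In (E$'$) we have $p=1$ and $h=r^m$, with $|m|\le l(h)$.

\emph{Step 1, $k=2$.} Fix $v$. By Lemma \ref{lem:psi}, $\psi$ embeds $J$ in the partially commutative group $\GG*\la x\ra$. Compose it with an inner automorphism so that $\psi(s)$ is cyclically minimal; this changes lengths by at most a constant. The support of $\psi(s)$ contains the isolated vertex $x$, and strips of type $x$ have trivial stabilisers. So $\psi(J)$ carries a marking for the set $\{x\}$ and the element $\psi(s)$, and the case $k=1$ applies to it.

The complexes $Z_J$ and $Z_{\psi(J)}$ are homotopy equivalent, since each is obtained from a $K(J,1)$ by attaching $M_n$ along $s$. Hence $Z_J$ is aspherical. The group $\psi(J_v)$ lies in a conjugate of $\GG$, so it fixes a vertex of the tree of the new marking. Given $h$ and $p$ as in (E$'$), we may therefore apply (E$'$) for $\psi(J)$ to $\psi(h)$ and $\psi(p)$. Now $l(\psi(h))$ is recursively bounded in terms of $l(h)$, and $l(\psi(p))$ differs from $l(p)$ by at most a constant. Moreover the isomorphism $J\to\psi(J)$ preserves area. This proves (E$'$) for $J$.

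\emph{Step 2.} Write $W=W(J,\ee)$ and use the graph of spaces in Step 2 of the proof of Proposition \ref{prop:frei}. The spaces $W_0$, $W$ and $Z_0$ are aspherical, so $Z_J$ is aspherical by Lemma \ref{lem:gos}(b).

Let $\alpha$ and $\beta$ be as in (E). Write
\[\alpha=w_0\alpha_1w_1\cdots\alpha_mw_m,\]
where the $w_i$ are paths in $W$ and the $\alpha_i$ are paths in $Z_0$ with endpoints in $W_0$. Initially we take the $\alpha_i$ to be the marked $1$-cells of $\alpha$, so $m\le|\alpha|$. If $m\ge1$, then Lemma \ref{lem:gos}(c) leaves two possibilities.
\begin{itemize}
\item Some $w_i$, with $0<i<m$, is homotopic in $W$ to the image of a path in $W_0$ from the end of $\alpha_i$ to the start of $\alpha_{i+1}$. By homotopy lifting, $w_i$ itself lifts to such a path. We may then regard $\alpha_iw_i\alpha_{i+1}$ as a single path in $Z_0$.
\item Some $\alpha_i$ is homotopic in $Z_0$ to a path in $W_0$. By (E) for $(J_0,\ee)$ and convexity of $W_0$, this path can be chosen so that its length, and the area of the loop it forms with $\alpha_i$, are recursively bounded in terms of $|\alpha_i|$. We replace $\alpha_i$ by it.
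\end{itemize}
Each move reduces $m$. After at most $|\alpha|$ moves we reach a path $\alpha^*$ in $W$, with $|\alpha^*|$ and $\area(\alpha(\alpha^*)^{-1})$ bounded by a recursive function of $|\alpha|$. By Proposition \ref{prop:frei}, $\alpha^*$ is homotopic to $\beta$ in $W$. This proves (E).

\emph{Step 3.} The complex $Z_K$ is obtained from $Y_0$ by restoring strips. The ends of these strips are $\pi_1$-injective in $\widehat W$, and hence in $Y_0$. As $Z_K$ is aspherical, Lemma \ref{lem:gos}(b) shows that $Y_0$ is aspherical. The same lemma, applied to the graph of spaces in Lemma \ref{lem:cover}(c), shows that $\widehat Z$ is aspherical. Hence so is $Z_J$.

Let $\alpha$ and $\beta$ be as in (E), and lift them to paths in $\widehat Z$ with common endpoints. For each $t$, the group $J$ acts transitively on the $1$-cells of $\widetilde X$ in marked strips of type $t$. Hence the heights of any two such $1$-cells on a lift of $\alpha$ to $\widetilde X$, of the same type or not, differ by $\varphi(h)$ for some $h\in J$ with $l(h)$ at most $|\alpha|$ plus a constant. As $\varphi$ is tame, $\alpha$ lies in $Y_p\cup\dots\cup Y_q$, where $q-p$ is recursively bounded in terms of $|\alpha|$. Every vertex of $\widehat Z$ lies in every $Y_j$. So, allowing constant paths, we may write
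\[\alpha=\alpha_1\cdots\alpha_m,\qquad \alpha_i\text{ in }Y_{j_i},\qquad |j_{i+1}-j_i|=1,\qquad j_1=j_m=p,\]
with $m$ recursively bounded in terms of $|\alpha|$.

The path $\beta$ lies in $\widehat W\subseteq Y_p$. If $m>1$, then by Lemma \ref{lem:gos}(c) there is $i$ with $j_{i-1}=j_{i+1}$ such that $\alpha_i$ is homotopic in $Y_{j_i}$ to a path in $Y_{j_i}\cap Y_{j_{i-1}}$. After a deck transformation we may assume that $j_i=0$. By Lemma \ref{lem:cover}(b), and (E) for $(K,\ee^+)$ or $(K,\ee^-)$, the new path can be chosen with recursively bounded length and area, as in Step 2. Substituting it for $\alpha_i$ reduces $m$ by two.

After a recursively bounded number of moves we have $m=1$. The resulting path is homotopic to $\beta$ in $Y_p$, because $Y_p$ is $\pi_1$-injective in $\widehat Z$. One more application of (E) for $(K,\ee^+)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
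Take $T=\{a,t\}$, $J=\GG$ and $r=s^n$, and write $Z=Z_\GG$.

(a) The embedding is Theorem \ref{thm:frei}(a). Let $f$ be the function in (E$'$) for the vertex group $\la A\bs T\ra$, as provided by Proposition \ref{prop:main}. An element $h\in\GG$ is trivial in $G$ if and only if one of the finitely many equations
\[h=\prod_{i=1}^m y_i^{-1}r^{\varepsilon_i}y_i,\qquad m\le f(l(h)),\quad\varepsilon_i=\pm1,\]
has a solution $y_1,\dots,y_m$ in $\GG$. This is decidable by Theorem \ref{thm:DM}; the same device is used in \cite{DJ}. Furthermore, the image of $h$ lies in $\la A\bs T\ra$ if and only if $h$ is equal in $G$ to one of the finitely many $p\in\la A\bs T\ra$ with $l(p)\le f(l(h))$.

(b) This is part of Proposition \ref{prop:main}.

(c) For $q\ge3$ and any $G$-module $V$, the Mayer--Vietoris sequence of $Z=X\cup M_n$ gives
\[H^q(G;V)\cong H^q(\GG;V)\oplus H^q(\ZZ/n;V),\]
and the first summand vanishes for large $q$. Take $V=\ZZ$ and $q$ large and even. The restriction map onto $H^q(\ZZ/n;\ZZ)\cong\ZZ/n$ factors through the cohomology of the image of $\ZZ/n$ in $G$. So that image has order $n$. A theorem of Serre \cite{Hu} implies that, if restriction to a subgroup is an isomorphism on cohomology in all large degrees and for all coefficients, then every finite subgroup is conjugate into that subgroup. It applies to $\la s\ra$.

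(d) The statement on cohomology has just been proved. The universal cover $\widetilde Z$ is contractible. It consists of $X_N$ together with one copy of the universal cover of $M_n$ for each coset of $\la s\ra$ in $G$, attached along a circle. Therefore
\[N/[N,N]=H_1(X_N)\cong H_2(\widetilde Z,X_N)\cong\ZZ[G/\la s\ra].\qedhere\]
\end{proof}

\section{Omitting a single generator}\label{sec:one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Put $B=A\bs\{t\}$.

(a) Take $T=\{a,t\}$, $s=r$, $n=1$ and $J=\GG$, and let $\varphi$ be the exponent sum of $t$. It vanishes on $r$, on $\la\lk(a)\ra$ and on $\la\lk(t)\ra$, so the construction of Section \ref{sec:redn} applies. Proposition \ref{prop:frei} holds for $(K,\ee^+)$ and $(K,\ee^-)$. So, by Step 3 of its proof, $Y_0\cap Y_1$ is $\pi_1$-injective in $\widehat Z$.

The hypothesis on $r$ says that $\mu_a<\nu_a$. Hence $Y_0\cap Y_1$ contains a strip of type $a$, as well as $\widehat W$. Since $\la B\ra\le K$, each component of the complement in $X_K$ of the strips of type $t$ is a copy of the Salvetti complex of $\la B\ra$, and contains exactly one strip of type $a$. One of these components therefore lies in $Y_0\cap Y_1$. Thus a conjugate of $\la B\ra$ embeds in $\GG/N(r)$, and so does $\la B\ra$.

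(b) Let $\rho:\GG\to F(a,t)$ be the retraction, and let $F$ be the normal closure of $w$ in $F(a,t)$. Then $F$ is free. The hypothesis on $w$ gives
\[F\cap\la a\ra\la t\ra\la a\ra=1,\]
since every element of $\la a\ra\la t\ra\la a\ra$ is conjugate to some $a^pt^q$. Put
\[J=\rho^{-1}(F),\qquad \omega=\rho|_J,\qquad D=\rho^{-1}(F\la a\ra).\]
For $g\in D$, write $\rho(g)=\delta(g)a^i$ with $\delta(g)\in F$. This determines $\delta(g)$, and $\delta(hg)=\omega(h)\delta(g)$ for $h\in J$.

We check the conditions of Lemma \ref{lem:label}. As $d(a,t)\ge3$, no link contains both $a$ and $t$. So $\rho$ maps each $\la\lk(u)\ra$ into $\la a\ra$ or into $\la t\ra$. If $g_1,g_2\in D$ both lie in $g\la\lk(u)\ra\cup g\la\lk(u')\ra$, it follows that $\rho(g_1^{-1}g_2)\in\la a\ra\la t\ra\la a\ra$. Hence $\delta(g_1)^{-1}\delta(g_2)\in F\cap\la a\ra\la t\ra\la a\ra=1$, which is condition (i). Condition (ii) holds with $D_0=\la B\ra$ and $P=J\cap\la B\ra$. We obtain $\psi:J\to\GG*F$, restricting to the inclusion on $P$.

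Let $C$ be a transversal for $F$ in $F(a,t)$. It is also a transversal for $J$ in $\GG$, so $N(r)$ is the normal closure in $J$ of the elements $crc^{-1}$, $c\in C$. The projection of $\psi(crc^{-1})$ to $F$ is $cw^mc^{-1}$. Since $w$ is not a proper power, Lyndon's Identity Theorem \cite{Ly} says that the elements $cwc^{-1}$, $c\in C$, form a basis of $F/[F,F]$. Theorem \ref{thm:GR} therefore shows that the normal closure of $\psi(N(r))$ in $\GG*F$ meets $\GG$ trivially. Hence $P\cap N(r)=1$. Finally $N(r)\le J$, so $\la B\ra\cap N(r)=P\cap N(r)=1$.
\end{proof}

\end{document}
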